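\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CM}{\mathcal{M}}
\DeclareMathOperator{\syn}{Syn}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\End}{End}

\theoremstyle{plain}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{cor}[thr]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thr]{Definition}
\theoremstyle{remark}
\newtheorem{remk}{Remark}
\numberwithin{equation}{section}

\title{Lifting center manifolds from arbitrary quotients of homogeneous coupled cell networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly when a center manifold of a quotient network, at any steady state or periodic orbit, is a center manifold of a generic lift. We then show that all bifurcations of a quotient lift generically without additional bounded solutions if and only if its synchrony space is the image of a projection with network structure. This makes the projection block theorem of Nijholt, Rink and Sanders part of a necessary and sufficient condition. For generic families with cells of large dimension, we also remove from that theorem the assumption that the inputs form a monoid.
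\end{abstract}

\section{Introduction}
We study families of differential equations of the form
\begin{equation}\label{net}
\dot x_c=f(x_{\sigma_1(c)},\dots,x_{\sigma_n(c)},\la),\qquad c\in C .
\end{equation}
Here $C$ is a finite set of cells, each with its state in a real vector space $V$ of dimension $d\geq1$, and $\la\in\R^k$ is a parameter. Until section \ref{secopen}, the input maps $\sigma_i:C\to C$ form a monoid $\Sigma$. A partition $P$ of $C$ that is respected by $\Sigma$ is called balanced. It defines an invariant space $\syn_P$, on which \eqref{net} reduces to the system of a quotient network. Many response functions give the same quotient system, and we call them its lifts. The question is whether a bifurcation of the quotient accounts for everything that happens nearby in a typical lift.

Nijholt, Rink and Sanders \cite[theorem 1.1]{proj} proved that it does under the following assumptions. The partition collapses one \emph{projection block}, which is a $\Sigma$-invariant set $B\subset C$ with $\kappa(C)=\kappa(B)=B$ for some $\kappa\in\Sigma$. Some cell depends on all others. The bifurcation occurs at a fully synchronous steady state, and the center subspace contains no non-zero fully synchronous vector. Their conclusion is that an open and dense set of lifts has the center manifold of the quotient, and hence no additional bounded solutions.

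To see that there is a more general mechanism, consider
\begin{equation}\label{ex}
\begin{aligned}
\dot x_1&=f(x_1,x_2,x_1,x_3,x_4,\la), &\qquad \dot x_3&=f(x_3,x_4,x_4,x_3,x_4,\la),\\
\dot x_2&=f(x_2,x_1,x_2,x_3,x_4,\la), & \dot x_4&=f(x_4,x_4,x_4,x_3,x_4,\la).
\end{aligned}
\end{equation}
The set $\{3,4\}$ is not a projection block. However, the third entry of $f$ defines the projection $x\mapsto(x_1,x_2,x_4,x_4)$ onto $\{x_3=x_4\}$. Adding to $f$ a multiple of the difference of its first and third entries therefore shifts the transverse spectrum and leaves the quotient system unchanged.

We call $P$ \emph{separated} if some map $x\mapsto(\sum_\sigma b_\sigma x_{\sigma(c)})_{c\in C}$ with $b_\sigma\in\R$ is a projection onto $\syn_P$. This can be decided by solving a system of linear equations. Let $M\subset\R^C$ be the space of functions that are constant on the classes of $P$, and set $Z:=\R^C/M$. The monoid acts on both spaces. Our main result says that the mechanism in \eqref{ex} is the only one.

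\begin{thr}\label{main}
For any network \eqref{net}, any balanced partition $P$ and any $V$, the following are equivalent.
\begin{enumerate}
\item $P$ is separated.
\item $M$ and $Z$ have no common composition factor.
\item For every quotient system and each of its steady states and periodic orbits, there is an open and dense set of lifts for which the local center manifolds of the quotient are center manifolds of the full network.
\item Every one-parameter quotient system with a steady state at the origin has a non-empty open set of lifts without additional bounded solutions near the origin.
\end{enumerate}
\end{thr}

If one retains the assumptions of \cite{proj} on the steady state and its center subspace, the exact condition is that $M$ and $Z$ share no factor except possibly the trivial one (corollary \ref{range}). We prove two further results. Theorem \ref{formula} treats an arbitrary partition and an individual steady state or periodic orbit, and gives the exact number of center directions that a generic lift adds. Theorem \ref{open} treats inputs that are not closed under composition.

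The question whether a lift has more branches than its quotient was raised in \cite{ADGL}, and studied for special classes of networks or bifurcations in \cite{Mor}, \cite{Soa} and \cite{ADS}. It is well known that new branches require a larger center subspace. Soares \cite{Soa} showed that a larger center subspace need not produce them, so the implication from 4 to 2 is not a matter of linear algebra. Generic center subspaces of monoid networks are studied in \cite{RS}, \cite{Sch} and \cite{GNR}. Closest to our linear arguments are the network multipliers of DeVille and Nijholt \cite{DN}, which split the spectrum at a fully synchronous steady state into independent parts. At such a point, theorem \ref{formula} is essentially a consequence of their work. What is new here is the case of arbitrary steady states and periodic orbits, the nonlinear converse, and the removal of the monoid assumption.

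Sections \ref{secpre} and \ref{secalg} collect the dynamical and algebraic tools. In section \ref{secgen} we count the center directions of a generic lift, and in section \ref{secsep} we prove theorem \ref{main}. Section \ref{secopen} deals with inputs that do not form a monoid. In section \ref{secex} we recover the theorem of \cite{proj}, and we show by an example that statement 4 cannot be restricted to generic quotient systems.

\section{Preliminaries}\label{secpre}
We fix a monoid $\Sigma$ with $n$ elements and unit $\id$. A \emph{network} is a finite set $E$ with a left action of $\Sigma$. For $c\in E$ we define $\pi_c:V^E\to V^\Sigma$ by $(\pi_cx)_\sigma=x_{\sigma c}$. A \emph{response function} is a smooth map $f:V^\Sigma\times\Omega\to V$, where $\Omega\subset\R^k$ is an open neighborhood of $0$. It gives a vector field on every network, namely $\gamma_f(x,\la)_c=f(\pi_cx,\la)$. The network $E=\Sigma$ is the fundamental network of \cite{RS}, and we write $\Gamma_f$ for its vector field. With $(A_\sigma X)_\tau:=X_{\tau\sigma}$, substitution gives
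\begin{equation}\label{inter}
\pi_c\circ\gamma_f=\Gamma_f\circ\pi_c,\qquad A_\sigma\circ\pi_c=\pi_{\sigma c}.
\end{equation}
In particular $\gamma_f\circ\gamma_g=\gamma_{f\circ\Gamma_g}$, so network maps are closed under composition.

From now on $C$ is a network and $P$ is a balanced partition. We write $C_P$ for the quotient network and identify $V^{C_P}$ with $\syn_P=M\otimes V$. For $p\in C_P$ we set
\[
Y_p:=\pi_p(V^{C_P})=\{X\in V^\Sigma: X_\sigma=X_\tau\text{ if }\sigma p=\tau p\}.
\]
By \eqref{inter}, these spaces are invariant under every $\Gamma_g$. A response function $g$ is a \emph{lift} of the quotient system of $f$ if $\gamma_g=\gamma_f$ on $\syn_P\times\Omega$. Equivalently, $g=f$ on all $Y_p\times\Omega$. We give the affine space $\Lambda_f$ of lifts the compact-open $C^\infty$ topology. The open conditions below involve only the first derivative of $\gamma_g$, so one may equally well work with the vector fields, as in \cite{proj}.

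Let $x(t)\in\syn_P$ be a solution at $\la=0$ that is periodic with minimal period $T$, or constant, in which case we put $T=1$. The time-$T$ map of the variational equation induces a map on $V^C/\syn_P=Z\otimes V$. We call its eigenvalues the \emph{transverse multipliers}, and we call $g$ \emph{transversely hyperbolic} if none of them has modulus one. Center manifolds always refer to the system extended by $\dot\la=0$. A solution is \emph{full} if it is defined for all time. We say that $g$ has \emph{no additional bounded solutions} near $x$ if all full solutions in some neighborhood of $x(\R)\times\{0\}$ lie in $\syn_P\times\Omega$. The following fact is standard.

\begin{lem}\label{hyp}
A center manifold of the quotient along $x$ is a center manifold of the lift $g$ if and only if $g$ is transversely hyperbolic. In that case $g$ has no additional bounded solutions near $x$.
\end{lem}

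\begin{proof}
The manifold is locally invariant for every lift, and the two center bundles agree exactly when $g$ is transversely hyperbolic. For the second claim, let $z\in Z\otimes V$ be the class of a solution $y$. As $\syn_P$ is invariant, we have $\dot z=H(y,\la)z$ with $H$ smooth. The hyperbolic equation $\dot z=H(x(t),0)z$ admits a smooth $T$-periodic family of quadratic forms $F_t$, constant if $x$ is, with positive definite derivative along solutions. Extend the phase $t$ to a smooth function $\theta(y)$ near the orbit. By continuity,
\[
\tfrac{d}{dt}F_{\theta(y)}(z)\geq\varepsilon|z|^2
\]
near $x(\R)\times\{0\}$, for some $\varepsilon>0$. Along a full solution in this neighborhood $F$ is bounded, so $z\in L^2(\R)$. The monotone function $F$ then has limit $0$ at both ends. Hence $F\equiv0$ and $z\equiv0$.
\end{proof}

\begin{remk}\label{compat}
At a fully synchronous steady state, we choose center manifolds as in \cite{cen}. Fix a finite $r\geq2$ and cut off the nonlinear part of the response function close to the steady state. Each of finitely many given networks then has a global $C^r$ center manifold. It consists of the solutions that are $O(e^{\eta|t|})$, for one small $\eta>0$, see \cite{Van}. Consequently the maps $\pi_c$, as well as restrictions to subnetworks, send center manifolds into center manifolds. \hfill$\triangle$
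\end{remk}

\section{Composition factors}\label{secalg}
All algebras and modules are real and finite dimensional. We write $[W:S]$ for the multiplicity of a simple module $S$ in a composition series of $W$, and say that $S$ \emph{occurs} in $W$ if it is positive.

\begin{lem}\label{idem}
Let $\mathcal S$ be a set of isomorphism classes of simple modules of a unital algebra. There is an idempotent that acts as the identity on every module with all its factors in $\mathcal S$, and as zero on every module with no factor in $\mathcal S$.
\end{lem}

\begin{proof}
By Wedderburn's theorem, some element $a$ acts as $1$ on the members of $\mathcal S$ and as $0$ on the other simple modules. Its only eigenvalues on any module are $0$ and $1$. For large $l$, the element $1-(1-a^l)^l$ is the projection onto the generalized eigenspace for $1$.
\end{proof}

Let $\A$ be the algebra with basis $R_\sigma$, $\sigma\in\Sigma$, and product $R_\sigma R_\tau=R_{\tau\sigma}$. For any network $E$, it acts on $\R^E$ by $(R_\sigma x)_c=x_{\sigma c}$. The composition factors in theorem \ref{main} are those of $\A$-modules. The \emph{trivial} module is $\R$, with every $R_\sigma$ acting as $1$. The module $\R^\Sigma$ is faithful, so by lemma \ref{idem} every simple module occurs in it.

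\begin{cor}\label{sep}
The partition $P$ is separated if and only if $M$ and $Z$ have no common composition factor.
\end{cor}

\begin{proof}
For $b\in\A$, the map $1-b$ is a projection onto $M$ exactly when $b$ acts as $0$ on $M$ and as $1$ on $Z$. Such a $b$ excludes common factors. If there are none, lemma \ref{idem} provides $b$.
\end{proof}

At a fully synchronous steady state, the linearization of $\gamma_f$ is $L=\sum_\sigma R_\sigma\otimes a_\sigma$, where $a_\sigma:=\partial_\sigma f\in\End(V)$. This expression acts on $W\otimes V$ for every $\A$-module $W$. We call a simple module $S$ \emph{critical} if $L$ has an eigenvalue on the imaginary axis on $S\otimes V$. The operators on the spaces $S\otimes V$ are real forms of the network multipliers of \cite{DN}.

\section{The center directions of a generic lift}\label{secgen}
Let $x(t)\in\syn_P$ be a steady state or periodic solution as in section \ref{secpre}. The linearization along $x$ need not lie in $\A\otimes\End(V)$, so we first enlarge the algebra.

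Let $Q$ be the finite set of parametrized curves $t\mapsto\pi_cx(t)$, for $c\in C$. By \eqref{inter} it is a network, with $\sigma q:=A_\sigma\circ q$, and its elements are solutions of $\Gamma_g(\cdot,0)$ for every lift $g$. Uniqueness of solutions has two consequences. Two curves in $Q$ have disjoint images unless they differ by a time shift. Moreover, a curve in $Q$ that meets $Y_p$ is contained in $Y_p$.

Let $\A_Q$ be the algebra with basis $e_{q,\sigma}$, for $q\in Q$ and $\sigma\in\Sigma$, and product
\[
e_{q,\sigma}\,e_{q',\tau}=\begin{cases}e_{q,\tau\sigma}&\text{if }q'=\sigma q,\\0&\text{otherwise.}\end{cases}
\]
Its unit is the sum of the idempotents $e_q:=e_{q,\id}$. Suppose $E$ is a network with an equivariant map to $Q$. Then $\A_Q$ acts on $\R^E$, where $(e_{q,\sigma}\xi)_c$ equals $\xi_{\sigma c}$ if $c$ is mapped to $q$, and $0$ if not. In this way $\R^C$, $M=\R^{C_P}$ and $Z$ become $\A_Q$-modules. The variational equation along $x$ reads
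\begin{equation}\label{var}
\dot\xi=L_g(t)\xi,\qquad L_g(t):=\sum_{q,\sigma}e_{q,\sigma}\otimes\partial_\sigma g(q(t),0).
\end{equation}
For a simple $\A_Q$-module $S$, let $\nu_S(g)$ be the number of eigenvalues of modulus one, with algebraic multiplicity, of the time-$T$ map of \eqref{var} on $S\otimes V$.

\begin{defi}
Let $D:=\{(q,p)\in Q\times C_P: q(\R)\subset Y_p\}$. This is a network over $Q$, because $A_\sigma Y_p=Y_{\sigma p}$. A simple $\A_Q$-module is \emph{visible} if it occurs in $\R^D$.
\end{defi}

If $x$ is fully synchronous then $Q$ is a point, $\A_Q=\A$ and $D=C_P$. The visible modules are then just the factors of $M$.

\begin{thr}\label{formula}
If $S$ is visible, then $\nu_S:=\nu_S(g)$ is the same for all $g\in\Lambda_f$. The number of transverse multipliers of modulus one of any lift is at least
\begin{equation}\label{count}
\sum_{S\text{ visible}}[Z:S]\,\nu_S ,
\end{equation}
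with equality on an open and dense subset of $\Lambda_f$. Hence, if \eqref{count} vanishes, an open and dense set of lifts has the center manifolds of the quotient and no additional bounded solutions. If it does not vanish, no lift has the center manifold of the quotient.
\end{thr}

The proof uses two lemmas. For $b=\sum e_{q,\sigma}\otimes b_{q,\sigma}\in\A_Q\otimes\End(V)$, we write $b_q:V^\Sigma\to V$ for the map $X\mapsto\sum_\sigma b_{q,\sigma}X_\sigma$. We identify $\A_Q$ with $\A_Q\otimes1$.

\begin{lem}\label{ann}
The element $b$ annihilates $V^D$ if and only if $b_q$ vanishes on $Y_p$ for all $(q,p)\in D$.
\end{lem}

\begin{proof}
We have $(b\xi)_{(q,p)}=b_q(\pi_{(q,p)}\xi)$. If $(q,p)\in D$ and $\sigma p=\tau p$, then $A_\sigma=A_\tau$ on $Y_p$, and so $\sigma q=\tau q$. Thus $\sigma(q,p)=\tau(q,p)$ if and only if $\sigma p=\tau p$. This shows that the image of $\pi_{(q,p)}$ is $Y_p$.
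\end{proof}

\begin{lem}\label{shift}
If $S$ is not visible, there is a smooth $h:V^\Sigma\to V$, vanishing on every $Y_p$, such that $L_h(t)$ acts as the identity on $S\otimes V$ for all $t$.
\end{lem}

\begin{proof}
The difficulty is that $h$ cannot distinguish between curves that differ by a time shift. We deal with this by averaging.

Call $q,q'\in Q$ equivalent if $\Sigma q=\Sigma q'$. If $e_qS$ and $e_{q'}S$ are both non-zero, then $e_q\A_Qe_{q'}\neq0$ by simplicity, and hence $q'\in\Sigma q$. By symmetry $q$ and $q'$ are equivalent. So there is a class $K$ for which $e_K:=\sum_{q\in K}e_q$ acts as the identity on $S$. The algebra $\A_K:=e_K\A_Qe_K$ is spanned by the $e_{q,\sigma}$ with $q,\sigma q\in K$, and $S$ is a simple module for it.

Let $I\subset\A_K$ be the ideal of elements that annihilate $\R^D$. By lemma \ref{idem}, some $a\in\A_Q$ annihilates $\R^D$ and is the identity on $S$. Then $e_Kae_K\in I$, so $IS\neq0$. Let $J$ be the set of elements of $I$ that act as the identity on every simple $\A_K$-module not annihilated by $I$. This set is convex. It is non-empty, since the image of $I$ in the semisimple quotient of $\A_K$ is a sum of simple factors.

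Suppose that $q$ and $q(\cdot+\theta)$ both belong to $K$. Time shifts commute with $\Sigma$, so the shift by $\theta$ is an automorphism of the network $\Sigma q$. It therefore permutes the set $K$ of generators of this network. The permutations that arise in this way form a finite group, whose orbits are the sets of curves in $K$ with a common image. The group acts on $\A_K$ by the automorphisms $e_{q,\sigma}\mapsto e_{q(\cdot+\theta),\sigma}$. It preserves $I$ by lemma \ref{ann}, and hence it preserves $J$. Averaging gives an invariant element $b\in J$. For $q\in K$, the map $b_q$ now depends only on the image $O$ of $q$, and we denote it by $b_O$.

The distinct images $O$ are compact and disjoint. Choose smooth functions $\chi_O$ with disjoint supports, such that $\chi_O=1$ near $O$ and $\chi_O=0$ on each $Y_p$ that does not contain $O$. Set $h:=\sum_O\chi_Ob_O$. By lemma \ref{ann}, $h$ vanishes on every $Y_p$. Furthermore $Dh(q(t))=b_q$ for $q\in K$, while the $e_{q,\sigma}$ with $q\notin K$ annihilate $S$. So $L_h(t)$ acts on $S\otimes V$ as $b$ does, that is, as the identity.
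\end{proof}

\begin{proof}[Proof of theorem \ref{formula}]
The difference of two lifts $g$ and $g'$ vanishes on each $Y_p$. By lemma \ref{ann}, $L_g(t)-L_{g'}(t)$ annihilates $V^D$, and therefore $S\otimes V$ for every visible $S$. This proves the first claim.

A composition series of $Z$ puts \eqref{var} in block triangular form. The number of transverse multipliers of modulus one is thus $\sum_S[Z:S]\nu_S(g)$, summed over all simple modules. Let $S$ be a factor of $Z$ that is not visible. The condition $\nu_S(g)=0$ is open. With $h$ as in lemma \ref{shift}, the function $g+sh$ is a lift for every $s\in\R$, and its time-$T$ map on $S\otimes V$ is $e^{sT}$ times that of $g$. Hence $\nu_S(g+sh)=0$ for all but finitely many $s$, so the condition is also dense. Intersecting over the finitely many such $S$ gives equality in \eqref{count}. The remaining claims follow from lemma \ref{hyp}.
\end{proof}

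\section{Reduction by separated partitions}\label{secsep}
We now show that a common factor of $M$ and $Z$ produces actual solutions outside $\syn_P$, for a suitable quotient system.

\begin{thr}\label{converse}
Let $S$ be a simple $\A$-module that occurs in both $M$ and $Z$. There is a polynomial one-parameter response function $f$ with $f(0,\la)=0$, for which $S$ is the only critical module at the origin, and which has the following property. For an open and dense set of $g\in\Lambda_f$, every neighborhood of the origin in $V^C\times\R$ contains a full solution outside $\syn_P\times\R$.
\end{thr}

We will construct $f$ so that the quotient is damped for $\la\leq0$. The natural damping coefficient for a cell $c$ is a power of $\|\pi_cx\|_\infty$, since this is the same for all cells that depend on one another. The first lemma replaces it by a polynomial. It is a special case of Varj\'u's theorem on homogeneous approximation on polytopes \cite{Var}, and we include a direct proof.

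\begin{lem}\label{poly}
For every $\delta>0$ there are $j\geq1$ and a homogeneous polynomial $\varphi$ of degree $2j$ on $\R^n$ such that $\big|\varphi(X)-\|X\|_\infty^{2j}\big|\leq\delta\|X\|_\infty^{2j}$.
\end{lem}

\begin{proof}
Let $\Delta\subset\R^n$ be the standard simplex. We claim that the functions $u^\alpha=\prod u_i^{\alpha_i}$, with $\alpha\in\Delta$ rational and $0^0=1$, span a dense subspace of $C(\Delta)$. If not, a signed measure $\mu\neq0$ annihilates them. Let $\Delta_F$ be the set of points of $\Delta$ with support $F$, and choose $F$ maximal such that $\mu_F:=\mu|_{\Delta_F}\neq0$. For $\alpha\in\Delta_F$, the function $u^\alpha$ vanishes unless the support of $u$ contains $F$. Hence $\int u^\alpha d\mu_F=0$ for all rational $\alpha\in\Delta_F$, and by continuity for all $\alpha\in\Delta_F$. Fix $i\in F$. In the coordinates $t_l=\log(u_l/u_i)$, $l\in F\setminus\{i\}$, we have $u^\alpha=u_i\exp(\sum\alpha_lt_l)$. So the Laplace transform of $u_i\mu_F$ converges absolutely and vanishes on an open set. This forces $\mu_F=0$, a contradiction.

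We can therefore find a finite sum with $|\sum c_\alpha u^\alpha-\max_iu_i|\leq\delta\max_iu_i$ on $\Delta$. By homogeneity this holds for all $u\geq0$. Now substitute $u_i=X_i^{2j}$, with $j$ a common denominator of the exponents.
\end{proof}

The second lemma is an elementary instance of Conley's continuation principle \cite{Con}.

\begin{lem}\label{trap}
Let $F_\la$, for $\la$ near $0\in\R$, be a $C^1$ family of vector fields on a neighborhood of a closed ball $U$ centered at $0$. Suppose that $0$ is a hyperbolic sink for $\la<0$ and a hyperbolic source for $\la>0$, and that for $\la\leq0$ it is the only full solution in $U$. Then for small $\la>0$ the full solutions in $U$ fill a neighborhood of $0$.
\end{lem}

\begin{proof}
For $\la\leq0$, a forward orbit that stays in $U$ tends to $0$, because its limit set consists of full solutions. We claim that $0$ is stable for $F_0$. Otherwise there are a smaller closed ball $U'$ around $0$ and points $y_l\to0$ whose forward orbits leave $U'$. Choose $\la_l<0$ with $\la_l\to0$ such that the $F_{\la_l}$-orbit of $y_l$ also leaves $U'$. The points whose forward $F_{\la_l}$-orbit stays in the interior of $U'$ form an open set, as these orbits tend to a sink. This set contains $0$ but not $y_l$, so the segment from $0$ to $y_l$ contains a boundary point $y_l'$ of it. The forward orbit of $y'_l$ stays in $U'$ and meets $\partial U'$ at some time $t_l$. Since $y'_l\to0$, we have $t_l\to\infty$. Shifting time by $t_l$ and passing to a limit gives a full solution of $F_0$ in $U'$ that meets $\partial U'$, a contradiction.

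So $0$ is asymptotically stable for $F_0$. A sublevel set of a smooth Lyapunov function then gives a neighborhood of $0$ in $U$ that is forward invariant for all small $\la$. For $\la>0$, points close enough to the source stay in $U$ in backward time as well.
\end{proof}

\begin{proof}[Proof of theorem \ref{converse}]
Let $e\in\A$ be the idempotent of lemma \ref{idem} for $\mathcal S=\{S\}$, and let $\|e\|$ be its Euclidean operator norm on $\R^{C_P}$. Take $\varphi$ as in lemma \ref{poly} with $\delta\|e\|\leq\frac12$. For $V=\R$ we set $\Phi(x)_c:=\varphi(\pi_cx)x_c$ and
\begin{equation}\label{model}
\gamma_f(x,\la):=\la x-(1-e)x-e\,\Phi(ex).
\end{equation}
Since network maps are closed under composition, this defines a polynomial response function $f$. For $V=\R^d$ we use \eqref{model} in each coordinate. The linearization at $x=0$ acts as $\la$ on $S\otimes V$, and as $\la-1$ for all other simple modules.

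We first show that for $\la\leq0$ the quotient has no bounded full solution $x\not\equiv0$. We may assume $V=\R$. The component $z=(1-e)x$ satisfies $\dot z=(\la-1)z$, so $x=ex$. Among the cells $p\in C_P$ with $x_p\not\equiv0$, choose one for which $E:=\Sigma p$ is minimal, and restrict $x$ to the subnetwork $E$. The norm of $e$ on $\R^E$ is at most $\|e\|$. Each $c\in E$ has either $x_c\equiv0$ or $\Sigma c=E$, and in the second case $\|\pi_cx\|_\infty=\|x\|_\infty$. Hence $\Phi(x)=\|x\|_\infty^{2j}(x+\rho)$ with $|\rho|\leq\delta|x|$. Using $ex=x$, we find
\[
\tfrac12\tfrac{d}{dt}|x|^2=\la|x|^2-\|x\|_\infty^{2j}\langle x,x+e\rho\rangle\leq-\tfrac12\|x\|_\infty^{2j}|x|^2 .
\]
So $x$ is unbounded in backward time, a contradiction.

Now let $g$ belong to the open and dense set of theorem \ref{formula}. Then $S$ is the only critical factor of $\R^C$. Because $S$ occurs in $M$, the linearization of $\gamma_g$ at $(0,\la)$ still acts as $\la$ on $S\otimes V$. Let $F_\la$ be the reduced vector field on the $\la$-slice of a center manifold of $\gamma_g$. The tangent space of this slice at $0$ is the generalized eigenspace for the eigenvalue $\la$. Thus $0$ is a sink for $\la<0$ and a source for $\la>0$. As $S$ occurs in $Z$, this tangent space is not contained in $\syn_P$.

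Suppose that $g$ has no additional bounded solutions near the origin. By the first part of the proof, lemma \ref{trap} applies on a small ball. For small $\la>0$, a neighborhood of $0$ in the slice then consists of small full solutions, and so it lies in $\syn_P$. This contradicts what we found about its tangent space.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Statements 1 and 2 are equivalent by corollary \ref{sep}. If they hold, take $b=\sum b_\sigma R_\sigma$ acting as $0$ on $M$ and as $1$ on $Z$, and put $h(X):=\sum b_\sigma X_\sigma$. For any lift $g$, the function $g+sh$ is a lift whose transverse multipliers are $e^{sT}$ times those of $g$. So transverse hyperbolicity is dense as well as open, and lemma \ref{hyp} gives 3. The same lemma shows that 3 implies 4. Finally, 4 implies 2 by theorem \ref{converse}.
\end{proof}

We can now also state the exact range of validity of the conclusion of \cite{proj}.

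\begin{cor}\label{range}
Consider only fully synchronous steady states at which the center subspace of the quotient contains no non-zero fully synchronous vector. With this restriction, each of the statements 3 and 4 of theorem \ref{main} holds if and only if $M$ and $Z$ have no non-trivial common factor.
\end{cor}

\begin{proof}
The fully synchronous space is the trivial module tensored with $V$. So the restriction says that the trivial module is not critical. If there is no other common factor, then \eqref{count} vanishes. If there is one, theorem \ref{converse} and lemma \ref{hyp} show that both statements fail.
\end{proof}

\section{Inputs that do not form a monoid}\label{secopen}
Completing the input maps to a monoid adds arrows to the network, and the perturbations used so far may depend on these arrows. We now forbid this. Let $\Pi\subset\Sigma$ be any generating set containing $\id$. A \emph{$\Pi$-function} is a response function that depends only on $\la$ and on the $X_\sigma$ with $\sigma\in\Pi$. The quotient system may now determine $f$ completely. We therefore ask that perturbations preserve the system on its center manifold only.

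\begin{defi}
Let $a=(a_\sigma)\in\End(V)^\Pi$, and let $W_c\subset V^\Sigma$ be the center subspace of $L=\sum_{\sigma\in\Pi}R_\sigma\otimes a_\sigma$. We call $a$ \emph{observable} if $X\mapsto X_{\id}$ is injective on $W_c$. A fully synchronous steady state of a $\Pi$-function $f$ is observable if $(\partial_\sigma f)_{\sigma\in\Pi}$ is.
\end{defi}

Observing a network from a single cell is the theme of \cite{Jol}, where the cells have independent response functions. Here we use it to let the internal dynamics of a cell imitate the missing arrows.

\begin{thr}\label{open}
\begin{enumerate}
\item If $d>n^4k^2+k$, then for a residual set of $k$-parameter $\Pi$-functions, every fully synchronous steady state is observable, at every parameter value.
\item Let the origin be an observable steady state of a $\Pi$-function $f$, and let $2\leq r<\infty$. The quotient has a local $C^r$ center manifold $\CM_P$ with the following property. Let $\mathcal G$ be the space of $C^r$ $\Pi$-functions $g$ with $\gamma_g=\gamma_f$ on $\CM_P$. If no common factor of $M$ and $Z$ is critical, then $\CM_P$ is a center manifold of the full network for all $g$ in an open and dense subset of a neighborhood of $f$ in $\mathcal G$. Otherwise this is true for no $g\in\mathcal G$.
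\end{enumerate}
\end{thr}

Again we need two lemmas. The facts about semialgebraic sets that we use can be found in \cite{BCR}.

\begin{lem}\label{codim}
If $d>n^4k^2+k$, the semialgebraic set of non-observable $a$ has codimension greater than $k$.
\end{lem}

\begin{proof}
We first show that the condition $\dim W_c\geq m$ has codimension at least $m/(2n)$. Let $\chi$ be the characteristic polynomial of $L$ on $V^\Sigma$. The condition implies that $\chi(z)$ and $\chi(-z)$ have a common divisor of degree at least $m$. For complex $a$, this defines an algebraic cone $\mathcal C$. Consider the linear space on which $a_{\id}=\operatorname{diag}(t_1,\dots,t_d)$ and all other $a_\sigma$ vanish. There $\chi(z)=\prod(z-t_i)^n$. At a point of $\mathcal C$ in this space, at least $m/n$ of the indices split into pairs with $t_i=-t_l$ and singletons with $t_i=0$. These are at least $m/(2n)$ independent linear equations. Every irreducible component of $\mathcal C$ contains $0$, and so meets the linear space. The dimension inequality for intersections shows that it has codimension at least $m/(2n)$. The same bound follows for the real points.

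It remains to treat those $a$ with $1\leq m:=\dim W_c\leq2nk$. A basis of $W_c$ is an element $w\in(\R^\Sigma)^m\otimes V$ that satisfies
\begin{equation}\label{basis}
\sum_{\sigma\in\Pi}(R_\sigma\otimes a_\sigma)w=wJ
\end{equation}
for some $m\times m$ matrix $J$. Let $U\subset(\R^\Sigma)^m$ be the smallest subspace with $w\in U\otimes V$, and set $l:=\dim U$. Then
\begin{equation}\label{span}
\{(1\otimes\beta)w:\beta\in\End(V)\}=U\otimes V .
\end{equation}
If $U$ is an $\A$-submodule, there is for each $\tau\in\Sigma$ a $\beta_\tau$ with $(R_\tau\otimes1)w=(1\otimes\beta_\tau)w$. This gives $X_\tau=\beta_\tau X_{\id}$ for all $X\in W_c$, so $a$ is observable.

For non-observable $a$, the space $\sum_{\sigma\in\Pi}R_\sigma U$ therefore strictly contains $U$. By \eqref{span}, equation \eqref{basis} then imposes at least $(l+1)d$ independent affine conditions on $a$, for given $(w,J)$. The pairs $(w,J)$ with a given $l$ form a set of dimension at most $l(nm-l)+ld+m^2$. Each $a$ arises from an $m^2$-dimensional set of them, by change of basis. So these $a$ have codimension at least
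\[
(l+1)d-l(nm-l)-ld\ \geq\ d-\tfrac14n^2m^2\ \geq\ d-n^4k^2\ >\ k. \qedhere
\]
\end{proof}

\begin{lem}\label{imitate}
Let $b=\sum b_\sigma R_\sigma\in\A$ and $\beta\in\End(V)$ satisfy $\beta X_{\id}=\sum b_\sigma X_\sigma$ for all $X\in W_c$. Then $1\otimes\beta$ and $b\otimes1$ agree on the center subspace of $L$ in $S\otimes V$, for every simple $\A$-module $S$.
\end{lem}

\begin{proof}
By \eqref{inter}, each $\pi_\tau$ preserves $W_c$. Applying the hypothesis to $\pi_\tau X$ gives $\beta X_\tau=(bX)_\tau$, so the two maps agree on $W_c$. Write $S=W/W'$ for submodules $W'\subset W\subset\R^\Sigma$. The center subspace in $S\otimes V$ is the image of $W_c\cap(W\otimes V)$, and the claim follows.
\end{proof}

\begin{proof}[Proof of theorem \ref{open}]
The pairs consisting of a fully synchronous point and a parameter form a space of dimension $d+k$. The equation $f=0$ imposes $d$ conditions on the $1$-jet of $f$ there, and by lemma \ref{codim} non-observability imposes more than $k$ others. Part 1 thus follows from Thom's transversality theorem.

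For part 2, choose center manifolds $\CM_P$ of the quotient and $\CM$ of $\Gamma_f$ as in remark \ref{compat}. For $g\in\mathcal G$, the linearizations of $\gamma_g$ and $\gamma_f$ agree on the center subspace of $L$ in $M\otimes V$. A critical factor of $M$ therefore stays critical, which proves the last claim. It also follows that $\CM_P$ remains a center manifold of the quotient for $g$ near $f$. We must show that transverse hyperbolicity is dense near $f$ if no common factor is critical.

By lemma \ref{idem}, some $b\in\A$ annihilates $M$ and acts as $1$ on all simple modules that do not occur in $M$. The tangent space of $\CM$ at the origin meets $\{\la=0\}$ in $W_c$. So by observability, $(X,\la)\mapsto(X_{\id},\la)$ embeds a neighborhood of the origin in $\CM$ into $V\times\R^k$. Hence there is a $C^r$ function $h:V\times\R^k\to V$ with
\[
h(X_{\id},\la)=\sum_{\sigma\in\Sigma}b_\sigma X_\sigma\qquad\text{for }(X,\la)\in\CM\text{ near the origin.}
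\]
We view $h$ as a $\Pi$-function. After shrinking $\CM_P$, we have $\gamma_h(x,\la)=bx=0$ on $\CM_P$. Thus $g+sh\in\mathcal G$ whenever $g\in\mathcal G$. Moreover, $\beta:=\partial_{\id}h(0,0)$ satisfies the hypothesis of lemma \ref{imitate}.

Let $S$ be a factor of $Z$. If it is not critical for $f$, it is not critical for nearby functions. If it is critical, it does not occur in $M$, so $\beta$ acts as the identity on the center subspace in $S\otimes V$. For $(g,s)$ near $(f,0)$, let $\mu_i(g,s)$ be the eigenvalues for $g+sh$ on $S\otimes V$ that continue the critical ones. The product
\[
\Theta(g,s):=\prod_{i,l}\big(\mu_i(g,s)+\mu_l(g,s)\big)
\]
is continuous, and analytic in $s$ on a fixed interval $|s|<s_0$. Since $\mu_i(f,s)=\mu_i(f,0)+s$, we have $\Theta(g,s_0/2)\neq0$ for $g$ near $f$. The zeros of $\Theta(g,\cdot)$ are then isolated, and away from them $S$ is not critical. As $Z$ has finitely many factors, $g+sh$ is transversely hyperbolic for all small $s\neq0$.
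\end{proof}

With one parameter, no perturbation is needed.

\begin{cor}\label{one}
Let $d>n^4+1$. For a residual set of one-parameter $\Pi$-functions, at most one simple module is critical at each fully synchronous steady state. If $P$ is separated and such a steady state is not hyperbolic in the quotient, the center manifolds of the quotient are center manifolds of the full network.
\end{cor}

\begin{proof}
Let $S$ and $S'$ be non-isomorphic simple modules. Let $\mathcal Z$ be the semialgebraic set of $a$ for which $S$ is critical and $S'$ is not. Adding scalars to $a_{\id}$ shows that $\mathcal Z$ has empty interior, so $\overline{\mathcal Z}\setminus\mathcal Z$ has codimension at least two. Suppose $a$ is observable and both modules are critical. Take $b$ acting as $0$ on $S$ and as $1$ on $S'$. By observability there is a $\beta$ as in lemma \ref{imitate}. Replacing $a_{\id}$ by $a_{\id}+s\beta$, with $s\neq0$ small, gives a point of $\mathcal Z$. Hence $a\in\overline{\mathcal Z}\setminus\mathcal Z$. The first claim now follows from lemma \ref{codim} and transversality. For the second, note that the critical module occurs in $M$, and therefore not in $Z$.
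\end{proof}

For networks with a single type of arrow, Golubitsky and Lauterbach \cite{GL} proved the analogue of the first claim for all $d\geq2$. We do not expect our bounds on $d$ to be optimal.

\begin{remk}
Observability cannot be omitted from theorem \ref{open}, for any $d$. Let $\Pi=\{\id,\sigma\}$, where $\sigma$ sends cell $0$ to cell $1$ and permutes $B=\{1,2,3,4\}$ cyclically. Collapsing $B$ gives a separated partition, by theorem \ref{blocks} below. Take $f=a_\sigma X_\sigma$, where $a_\sigma$ has distinct, real, non-zero eigenvalues. On $\CM_P$ the cells of $B$ vanish, so every $g\in\mathcal G$ has $\partial_{\id}g(0,0)=0$. Its transverse eigenvalues then include $\pm i\mu$ for each eigenvalue $\mu$ of $\partial_\sigma g(0,0)$, and $\mu$ is real for $g$ near $f$. For $d=1$, coincidences of this type are studied in \cite{GL} and \cite{ADM}. \hfill$\triangle$
\end{remk}

\section{Examples: blocks and Cayley networks}\label{secex}
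We return to response functions that may depend on all of $\Sigma$. A \emph{block} is a non-empty $\Sigma$-invariant set $B\subset C$. Collapsing it to a point defines a balanced partition.

\begin{thr}\label{blocks}
If $P$ collapses a projection block $B$, then $M$ and $Z$ have no non-trivial common factor. The partition is separated if and only if $B$ contains exactly one minimal block.
\end{thr}

\begin{proof}
Here $Z$ is $\R^B$ modulo the constants. The functions vanishing on $B$ form a submodule $M_0\subset M$, and $M/M_0$ is trivial. If $\kappa(C)=\kappa(B)=B$, then $R_\kappa$ is invertible on $Z$ and zero on $M_0$. This proves the first claim.

Let $s$ be the number of minimal blocks in $B$. They are disjoint, and restriction to their union shows that the trivial module occurs at least $s$ times in $\R^B$. On the other hand, $\frac1n\sum_\sigma R_\sigma$ acts on $\R^B$ as a stochastic matrix with $s$ closed communicating classes, so its eigenvalue $1$ has algebraic multiplicity $s$. Hence the trivial module occurs exactly $s$ times in $\R^B$, and $s-1$ times in $Z$.
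\end{proof}

Together with corollary \ref{range}, the first claim gives the theorem of \cite{proj}. By the second, its assumptions on the steady state and the center subspace are superfluous when $B$ contains a single minimal block. This covers the ring feed-forward networks of \cite{proj}. The relation between minimal blocks and the synchronous eigenvalue also appears in \cite{ADS}.

\begin{remk}
Separated partitions need not come from blocks. Let $C=\Sigma$ be a finite group, and let $P$ consist of the left cosets of a subgroup $H$. Then $P$ is separated if and only if $H$ is normal. Indeed, if $H$ is normal, the average of the $R_\sigma$ over $H$ is a projection onto $M$. Conversely, network maps commute with right translations. If $M$ is the image of one, then right translations permute the left cosets, so $H$ is normal. \hfill$\triangle$
\end{remk}

Finally, one may ask whether the family in theorem \ref{converse} can be taken generic. Soares \cite{Soa} found lifts of feed-forward networks with new branches for one open set of systems, and none for another. We adapt his observation so that the network itself forces the unfavorable signs.

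\begin{thr}\label{six}
There is a network with six cells and a partition that is not separated, such that for $V=\R$ a generic one-parameter family has no additional bounded solutions near any fully synchronous steady state.
\end{thr}

\begin{proof}
The cells are $(j,i)$ with $j\in\{0,1,2\}$ and $i\in\{1,2\}$. They form three pairs $K_j$. The monoid is generated by $\alpha_1$, $\alpha_2$ and $\tau$, where
\[
\alpha_l(j,i)=(j,l),\quad\tau(0,i)=(0,1),\quad\tau(1,i)=(0,i),\quad\tau(2,i)=(0,3-i).
\]
Let $P$ collapse the block $K_0$, and put $u_j:=x_{(j,1)}-x_{(j,2)}$, so that $\syn_P=\{u_0=0\}$. Every element of $\Sigma$ other than $\id$ and $\tau$ is constant on each pair. The factors of the submodule $\{u=0\}$ are the trivial module and, twice, the one-dimensional module on which the $\alpha_l$ act as $1$ and $\tau$ as $0$. The quotient by this submodule has three factors, all equal to the one-dimensional module $S$ on which the generators act as $0$. Since $Z=S$ and $[M:S]=2$, the partition is not separated.

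The eigenvalues for these three modules are independent linear forms in the $a_\sigma$, and that for $S$ is $a_{\id}$. In a generic family at most one of them vanishes at a time. If $a_{\id}\neq0$, lemma \ref{hyp} applies. So assume that only $S$ is critical. The steady state then continues to a fully synchronous branch, which we translate to $0$. Generically $a_\tau\neq0$ and we may take $\la=a_{\id}$ as the parameter.

The $u_j$ and $\la$ are coordinates on the center manifold. By remark \ref{compat}, the reduced equation for $u_j$ involves only $u_0$, $u_j$ and $\la$. Subtracting the equations of the two cells in each pair, we get
\begin{align*}
\dot u_0&=\la u_0+c_0u_0^2(1+o(1)),\\
\dot u_1&=\la u_1+c_1u_1^2(1+o(1))+a_\tau u_0(1+o(1)),\\
\dot u_2&=\la u_2+c_1u_2^2(1+o(1))-a_\tau u_0(1+o(1)),
\end{align*}
as $(u,\la)\to0$. The coefficient $c_1$ appears twice because $K_1$ and $K_2$ obey the same equations when $u_0=0$. We have used that generically $c_0c_1\neq0$. This holds because adding $sX_{\id}(X_{\alpha_1}-X_{\alpha_2})$ to $f$ adds $s$ to both coefficients.

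Suppose there is a small full solution with $u_0\not\equiv0$. The only small equilibria of the first equation are $0$ and $u_*=-\la/c_0+o(\la)$. So $\la\neq0$, and $u_0(t)\to u_*$ in at least one time direction. The corresponding limit set contains a small full solution with $u_0\equiv u_*$. For one $j\in\{1,2\}$, the last two terms in the equation for $u_j$ have the same sign. Along this solution we then have
\[
|\dot u_j|\geq\tfrac12|a_\tau u_*|-|\la u_j|\geq\tfrac14|a_\tau u_*|>0,
\]
which is impossible for a bounded function on $\R$.
\end{proof}

Thus statement 4 of theorem \ref{main} cannot be restricted to generic quotient systems. The example has no Hopf bifurcations from fully synchronous points. We do not know whether, for $d\geq2$, every partition that is not separated has additional bounded solutions in an open set of one-parameter Hopf bifurcations.

\begin{thebibliography}{99}
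\bibitem{ADGL} M. Aguiar, A. Dias, M. Golubitsky and M. Leite, \emph{Bifurcations from regular quotient networks: a first insight}, Physica D 238 (2009).
\bibitem{ADM} M. Aguiar, A. Dias and F. Mokhtari, \emph{Zero-Hopf networks}, arXiv:2611.15221.
\bibitem{ADS} M. Aguiar, A. Dias and P. Soares, \emph{The steady-state lifting bifurcation problem associated with the valency on networks}, Physica D 390 (2019).
\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.
\bibitem{Con} C. Conley, \emph{Isolated invariant sets and the Morse index}, CBMS Regional Conference Series 38, AMS, 1978.
\bibitem{DN} L. DeVille and E. Nijholt, \emph{Circulant type formulas for the eigenvalues of linear network maps}, arXiv:1910.01316.
\bibitem{GL} M. Golubitsky and R. Lauterbach, \emph{Bifurcations from synchrony in homogeneous networks: linear theory}, SIAM J. Appl. Dyn. Syst. 8 (2009), 40--75.
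\bibitem{GNR} S. von der Gracht, E. Nijholt and B. Rink, \emph{Homogeneous coupled cell systems with high-dimensional internal dynamics}, arXiv:2510.06740.
\bibitem{Jol} R. Joly, \emph{Observation and inverse problems in coupled cell networks}, arXiv:1103.1720.
\bibitem{Mor} C. Moreira, \emph{On bifurcations in lifts of regular uniform coupled cell networks}, Proc. R. Soc. A 470 (2014).
\bibitem{cen} E. Nijholt, B. Rink and J. Sanders, \emph{Center manifolds of coupled cell networks}, arXiv:1603.08888.
\bibitem{proj} E. Nijholt, B. Rink and J. Sanders, \emph{Projection blocks in homogeneous coupled cell networks}, arXiv:1612.05213.
\bibitem{RS} B. Rink and J. Sanders, \emph{Coupled cell networks and their hidden symmetries}, arXiv:1304.1460.
\bibitem{Sch} S. Schwenker, \emph{Generic steady state bifurcations in monoid equivariant dynamics with applications in homogeneous coupled cell systems}, arXiv:1802.08490.
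\bibitem{Soa} P. Soares, \emph{The lifting bifurcation problem on feed-forward networks}, arXiv:1712.01580.
\bibitem{Van} A. Vanderbauwhede, \emph{Centre manifolds, normal forms and elementary bifurcations}, Dynamics Reported 2 (1989).
\bibitem{Var} P. Varj\'u, \emph{Approximation by homogeneous polynomials}, Constr. Approx. 26 (2007).
\end{thebibliography}

\end{document}
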